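\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\es}{\varnothing}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\lgrp}{$\ell$-group}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Csc}{Cs_c}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\coz}{coz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
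\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cevian operations in several variables]{Cevian operations in several variables and retracts of $\ell$-representable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06D05; 06D35; 06F15; 06F20; 03E05}
\keywords{Cevian; lattice-ordered group; spectrum; countably based differences; homomorphic image; retract; condensate}

\begin{document}

\begin{abstract}
We construct two bounded distributive lattices of cardinality~$\aleph_2$. The first has countably based differences, and it satisfies every system of Cevian-type inequalities in finitely many variables that is satisfied by the principal $\ell$-ideal lattices of all Abelian \lgrp{s}. In particular it is Cevian. Yet no \lgrp, Abelian or not, has a lattice of principal convex $\ell$-subgroups that maps onto it. The second is a retract of the principal $\ell$-ideal lattice of an Abelian \lgrp\ with order-unit, and it is not isomorphic to the lattice of principal convex $\ell$-subgroups of any \lgrp. This answers a question of Wehrung. The cardinality is optimal in both results, and the first result fails for infinitely many variables.
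\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The principal $\ell$-ideals of an Abelian lattice-ordered group (\emph{\lgrp})~$G$ form a distributive lattice~$\Idc G$, the Stone dual of the spectrum of~$G$. Lattices of this form are called \emph{$\ell$-representable}, and describing them is the substance of Mundici's MV-spectrum problem \cite[Problem~2]{Mund}. They are \emph{completely normal}, meaning that
\[
(\forall a,b)(\exists x,y)(a\leq b\vee x,\quad b\leq a\vee y,\quad x\wedge y=0)\,,
\]
and they have \emph{countably based differences} (cf. Cignoli \emph{et al.}~\cite{CGL}, Iberkleid \emph{et al.}~\cite{IMM}, and Subsection~\ref{Su:Lat}). Wehrung~\cite{MV1} proved that countable completely normal lattices are $\ell$-representable. Plo\v{s}\v{c}ica and Wehrung proved that a completely normal lattice with at most~$\aleph_1$ elements is a homomorphic image of an $\ell$-representable lattice~\cite{MV2}, and that it is itself $\ell$-representable if it has countably based differences~\cite{MV3}.

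A new obstruction appears at~$\aleph_2$. Wehrung~\cite{Ceva} observed that the lattice~$\Csc H$ of principal convex $\ell$-subgroups of an arbitrary \lgrp~$H$ is \emph{Cevian}: it has a binary operation~$\sd$ such that
\begin{equation}\label{Eq:Cev}
x\leq y\vee(x\sd y)\,,\quad(x\sd y)\wedge(y\sd x)=0\,,\quad
x\sd z\leq(x\sd y)\vee(y\sd z)\,.
\end{equation}
His main result \cite[Theorem~7.2 and Corollary~7.3]{Ceva} is a completely normal lattice of cardinality~$\aleph_2$, with countably based differences, that is not Cevian and hence is not a homomorphic image of any~$\Csc H$. He asked whether Cevian lattices with countably based differences are $\ell$-representable. Plo\v{s}\v{c}ica~\cite{Plo} found one more necessary condition, and with it a counterexample of cardinality~$(2^{\aleph_0})^+$. It is also known that $\ell$-representability cannot be axiomatized in any logic~$\mathcal{L}_{\infty\lambda}$~\cite{NonElt}, and that it is not co-projective~\cite{AccProj}. These results leave room for a description which, like~\eqref{Eq:Cev}, asserts the existence of suitable operations.

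In this paper we determine how far such descriptions can go. A \emph{Cevian system} is any set of lattice inequalities in which, as in~\eqref{Eq:Cev}, unknown operations are applied to variables only. For $n\leq\omega$ we define \emph{$n$-Cevian} lattices. Every $3$-Cevian lattice is Cevian. For finite~$n$, an $n$-Cevian lattice satisfies every Cevian system in~$n$ variables, with any number of operations and inequalities, that all $\ell$-representable lattices satisfy. The $\omega$-Cevian lattices are exactly the homomorphic images of $\ell$-representable lattices. We prove the following (cf. Theorems~\ref{T:Main} and~\ref{T:Retr}).
\begin{itemize}
\item\emph{There is a bounded lattice of cardinality~$\aleph_2$, with countably based differences, which is $n$-Cevian for every finite~$n$ and is not a homomorphic image of~$\Csc H$ for any \lgrp~$H$.}
\item\emph{There is a bounded lattice of cardinality~$\aleph_2$ which is a retract of an $\ell$-representable lattice and is not isomorphic to~$\Csc H$ for any \lgrp~$H$.}
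\end{itemize}
The first statement keeps the non-representability conclusion of~\cite{Ceva}, for a lattice that passes the Cevian test and all its analogues in finitely many variables. The second solves \cite[Problem~2]{MV1}, which is recalled at the end of~\cite{Ceva}, in the negative. Each of them lowers the cardinality in Plo\v{s}\v{c}ica's result to~$\aleph_2$, with no assumption on the continuum, and covers non-Abelian \lgrp{s}. By~\cite{MV2,MV3}, neither holds at~$\aleph_1$.

The plan of the proofs is that of~\cite{Ceva}: we find an obstruction in a cube of countable lattices (Sections~\ref{S:D} and~\ref{S:C}), and then we transfer it to a single lattice. From~\cite{Ceva} we also borrow the Ceva configuration (Section~\ref{S:Ceva}), and the use of a square of \lgrp{s} that commutes only up to a factor~$2$. In our first cube the failure of commutativity is infinitesimal, and it is confined to a carefully chosen set of points. Linear combinations of boundedly many generic generators cannot detect it, whereas every \lgrp\ has an element that does. Cevian systems are discussed in Section~\ref{S:nCev}. The transfer (Section~\ref{S:Cond}) uses an explicit instance of the condensates of Gillibert and Wehrung~\cite{Larder}, together with the argument of Kuratowski's free set theorem~\cite{Kur}. The proofs are completed in Section~\ref{S:Main}.

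\section{Notation and basic concepts}\label{S:Basic}

\subsection{Lattices and cubes}\label{Su:Lat}
From now on all lattices are distributive and have a zero, which is preserved by homomorphisms and belongs to sublattices. We write $\two=\{0,1\}$. A lattice~$D$ is a \emph{retract} of~$L$ if the identity of~$D$ factors as $D\to L\to D$.

For $a,b\in D$, the set $a\ominus_Db=\{x\in D\mid a\leq b\vee x\}$ is closed under meets. A sublattice~$C$ \emph{has countably based differences in~$D$} if for all $a,b\in C$ there is a decreasing sequence of elements of~$C$ which is coinitial in $a\ominus_Db$. For $C=D$ we say that~$D$ \emph{has countably based differences}. This property passes to retracts.

Subsets of $\{1,2,3\}$ are written $\es,1,12,123$, and so on; all but~$123$ are \emph{proper}. A \emph{cube} of lattices is a family $\vec D=(D_p\mid p\subseteq123)$ of sublattices of a countable lattice~$D_{123}$, such that $D_\es=\{0\}$ and $D_p\subseteq D_q$ whenever $p\subseteq q$. Cubes of \lgrp{s} are defined in the same way.

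\subsection{Lattice-ordered groups}
Our reference is~\cite{BKW}. We write \lgrp{s} additively, whether or not they are Abelian. The convex $\ell$-subgroup generated by~$g\in H$ is $\seq{g}=\{h\mid(\exists m<\omega)(|h|\leq m|g|)\}$. These subgroups form the lattice~$\Csc H$, which is~$\Idc H$ in the Abelian case. For $g,h\in H^+$ we have $\seq{g}\vee\seq{h}=\seq{g+h}$ and $\seq{g}\wedge\seq{h}=\seq{g\wedge h}$. If~$H$ is Abelian, then $g\leq m(h+k)$ implies $(g-mh)^+\leq mk$ for $k\in H^+$, so
\begin{equation}\label{Eq:CBD}
\text{the sequence }\bigl(\seq{(g-mh)^+}\mid m<\omega\bigr)
\text{ is coinitial in }\seq{g}\ominus_{\Idc H}\seq{h}\,.
\end{equation}

Given a homomorphism $\pi\colon\Csc H\to D$, we set $\bck{g>h}=\pi\seq{(g-h)^+}$. For all $g,h,k\in H$,
\begin{gather}
\bck{g>h}\wedge\bck{h>g}=0\,,\qquad
\bck{g>k}\leq\bck{g>h}\vee\bck{h>k}\,,\label{Eq:Tri}\\
\bck{g+h>h}=\pi\seq{g}\quad\text{and}\quad\bck{h>g+h}=0
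\qquad\text{if }g\geq0\,.\label{Eq:Shift}
\end{gather}
The inequality comes from $(g-k)^+\leq(g-h)^++(h-k)^+$. By~\eqref{Eq:Tri}, every homomorphism $\chi\colon D\to\two$ defines a total preorder on~$H$, in which~$g$ is strictly above~$h$ iff $\chi\bck{g>h}=1$. For a homomorphism named~$\chi_z$ we write~$>_z$ for this strict relation and~$\sim_z$ for the associated equivalence.

\begin{lemma}\label{L:Holder}
Let $\chi\colon\Csc H\to\two$ be the projection onto a direct factor. Then there is an $\ell$-homomorphism $\rho\colon H\to\RR$ such that $\rho(h)\neq0$ iff $\chi\seq{h}=1$.
\end{lemma}

\begin{proof}
The two factors of~$\Csc H$ determine convex $\ell$-subgroups~$H_0$ and~$H_1$ that generate~$H$ and meet in~$\{0\}$, with $\Csc H_0\cong\two$. Disjoint elements commute, so $H=H_0\times H_1$. The \lgrp~$H_0$ is totally ordered and Archimedean, hence it embeds into~$\RR$ by H\"older's Theorem.
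\end{proof}

\subsection{Piecewise linear functions}\label{Su:PL}
Let $\RR^+=[0,\infty)$. A \emph{cone} is a subset of~$(\RR^+)^d$ closed under multiplication by positive reals; ``open'' refers to the topology of~$(\RR^+)^d$. For a subfield~$K$ of~$\RR$, a \emph{$K$-piecewise linear} function on~$(\RR^+)^d$ is a finite join of finite meets of linear forms with coefficients in~$K$. These functions form an \lgrp, and each set $\coz f=\{z\mid f(z)\neq0\}$ is an open cone. For nonnegative such functions, $\coz f\subseteq\coz g$ iff $f\leq mg$ for some $m<\omega$ (cf. Baker~\cite{Baker}). Indeed, it suffices to compare~$f$ and~$g$ on the generators of finitely many polyhedral cones on which both are linear.

\section{A two-sided Ceva configuration}\label{S:Ceva}

The following is a variant of \cite[Proposition~3.1]{Ceva}. As we work over the reals and have both $\bck{g>h}$ and $\bck{h>g}$ at our disposal, connectedness gives a short proof.

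\begin{lemma}\label{L:Ceva}
Let $\pi\colon\Csc H\to D$ and $\chi_z\colon D\to\two$, for $z\in(\RR^+)^3$, be homomorphisms, and let $g_1,g_2,g_3\in H^+$. Suppose that
\begin{enumerate}[\upshape(1)]
\item $g_i>_z0$ iff $z_i>0$;
\item for $i\neq j$, the set $\{z\mid g_i>_zg_j\}$ is an open cone, and membership in it depends only on $(z_i,z_j)$.
\end{enumerate}
Then there are positive reals $\gamma_1,\gamma_2,\gamma_3$ such that $g_i>_zg_j$ iff $\gamma_iz_i>\gamma_jz_j$.
\end{lemma}

\begin{proof}
For $i<j$, let~$U_{ij}$ (resp.,~$V_{ij}$) be the set of all $r>0$ such that $g_i>_zg_j$ (resp., $g_j>_zg_i$) when $(z_i,z_j)=(1,r)$. These sets are open and disjoint. By~(1) and~(2), $U_{ij}$ contains all small~$r$ and~$V_{ij}$ contains all large~$r$. Hence there are positive reals $\lambda\notin U_{12}\cup V_{12}$ and $\mu\notin U_{23}\cup V_{23}$.

At $z=(1,\lambda,\lambda r)$ we have $g_1\sim_zg_2$, so $U_{13}=\lambda U_{23}$ and $V_{13}=\lambda V_{23}$. At $z=(1,r,\mu r)$ we have $g_2\sim_zg_3$, so $U_{13}=\mu U_{12}$. Since each~$U_{ij}$ is nonempty and bounded, these equations show that~$\lambda$ and~$\mu$ are unique. By connectedness, $U_{12}=(0,\lambda)$, $V_{12}=(\lambda,\infty)$, $U_{23}=(0,\mu)$, and $V_{23}=(\mu,\infty)$. Take $(\gamma_1,\gamma_2,\gamma_3)=(\lambda\mu,\mu,1)$. The cases where $z_iz_j=0$ follow from~(1).
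\end{proof}

\section{The cube~$\vec D$}\label{S:D}

In this section~$K$ is the field of real algebraic numbers. Points of~$(\RR^+)^4$ are written $z=(x,b,c)$ with $x=(x_1,x_2)$. We attach the coordinates $x_1,x_2$ to the index~$1$, the coordinate~$b$ to~$2$, and~$c$ to~$3$. For proper~$p$, let~$A_p$ be the \lgrp\ of all $K$-piecewise linear functions of the coordinates attached to~$p$, and let $\cO_p=\{\coz f\mid f\in A_p\}$. Setting coordinates to zero shows that $\cO_p\cap\cO_q=\cO_{p\cap q}$. We have $\cO_2=\{\es,\bb\}$ and $\cO_3=\{\es,\bc\}$, where $\bb=\coz b$ and $\bc=\coz c$. Let $\cE=\cO_{12}\cup\cO_{13}\cup\cO_{23}$.

\subsection{Generic generators}
For each nonempty $U\in\cE$, take the least~$p$ with $U\in\cO_p$, and fix $\varphi_U\in A_p^+$ with $\coz\varphi_U=U$, written as a join of meets of linear forms in the coordinates attached to~$p$. We take $\varphi_{\bb}=b$ and $\varphi_{\bc}=c$.

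Enumerate, in type~$\omega$, all pairs $(n,U)$ with $n\geq1$ and $\es\neq U\in\cE$. The position of a pair is its \emph{rank}. Since~$K$ is countable and not finitely generated, we can choose number fields $K_0\subset K_1\subset\cdots$ with union~$K$, and positive numbers~$M^n_U$, such that whenever $(n,U)$ has rank~$m$,
\[
\text{the forms in }\varphi_U\text{ have coefficients in }K_m\,,
\quad\text{and}\quad M^n_U\in K_{m+1}\setminus K_m\,.
\]
Set $f^n_U=M^n_U\varphi_U$ and $f^n_\es=0$.

Fix~$n$, a point~$z$, and a proper~$p$. Let~$N$ be the set of all $U\in\cO_p$ with $z\in U$. For each $U\in N$ pick a form~$\ell_U$ occurring in~$\varphi_U$ with $\ell_U(z)=\varphi_U(z)\neq0$. To a nonzero, finitely supported family $q=(q_U\mid U\in N)$ of rationals we associate the form
\[
L_q=\sum q_UM^n_U\ell_U\,,\quad\text{so that}\quad L_q(z)=\sum q_Uf^n_U(z)\,.
\]
Let $m(q)$ be the largest rank of a pair $(n,U)$ with $q_U\neq0$. The other terms of~$L_q$ have coefficients in~$K_{m(q)}$, so
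\begin{equation}\label{Eq:Rank}
\text{the coefficients of }L_q\text{ lie in }K_{m(q)+1}\text{, but not all in }K_{m(q)}\,.
\end{equation}
Say that~$z$ is \emph{$p$-generic} if the forms over~$K$, in the coordinates attached to~$p$, that vanish at~$z$ make up a $K$-space of dimension at most one.

\begin{lemma}\label{L:Rel}
The space of rational linear relations between the numbers~$f^n_U(z)$, for $U\in N$, is zero if~$z$ is rational. It has dimension at most one if~$z$ is $p$-generic.
\end{lemma}

\begin{proof}
If~$z$ is rational and $q\neq0$, then the term of largest rank in $\sum q_Uf^n_U(z)$ lies outside~$K_{m(q)}$ and the others lie in~$K_{m(q)}$. So the sum is nonzero.

Let~$z$ be $p$-generic. From two independent relations we obtain, by elimination, nonzero relations~$q$ and~$q'$ with $m(q')<m(q)$. Put $m=m(q)$ and let $(n,U)$ have rank~$m$. By~\eqref{Eq:Rank}, $L_{q'}$ is a nonzero form over~$K_m$. Both~$L_q$ and~$L_{q'}$ vanish at~$z$, so~$L_q$ is a multiple of~$L_{q'}$. Since $\ell_U(z)\neq0$, the forms~$\ell_U$ and~$L_{q'}$ are independent. Hence some linear functional on the space of forms, with coefficients in~$K_m$, sends~$\ell_U$ to~$1$ and~$L_{q'}$ to~$0$. Applying it to~$L_q$ yields $q_UM^n_U\in K_m$, a contradiction.
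\end{proof}

\begin{definition}\label{D:Flex}
A family $(r_U\mid U\in\cO_p)$ of reals is \emph{$n$-compatible at~$z$} if
\[
\sum q_Uf^n_U(z)=0\quad\text{implies}\quad\sum q_Ur_U=0
\]
for every family $(q_U\mid U\in\cO_p)$ of rationals with at most~$n$ nonzero terms. For $p\in\{12,23\}$, we say that~$p$ is \emph{$n$-flexible at~$z$} if there is such a family~$r$ with $r_{\bb}=f^n_{\bb}(z)$ and $r_U=0$ for all $U\in\cO_{p\setminus2}$. We denote by~$Z$ the set of all~$z$ such that, for every $n\geq1$, at least one of~$12$ and~$23$ is $n$-flexible at~$z$.
\end{definition}

\begin{lemma}\label{L:Flex}
Let $p\in\{12,23\}$ and let~$z$ be $p$-generic. Suppose that~$f^n_{\bb}(z)$ is not a rational linear combination of fewer than~$n$ of the numbers~$f^n_U(z)$ with $U\in\cO_{p\setminus2}$. Then~$p$ is $n$-flexible at~$z$.
\end{lemma}

\begin{proof}
The hypothesis, applied to the empty combination, gives $\bb\in N$. Set $r_{\bb}=f^n_{\bb}(z)$. All other~$r_U$ will be zero, with at most one exception, which lies in~$N$. So only the relations supported by~$N$, with at most~$n$ terms, need to be checked. If none of them involves~$\bb$, we are done. Otherwise let~$q$ be one with $q_{\bb}\neq0$. By hypothesis, $q_V\neq0$ for some $V\in N\setminus(\cO_{p\setminus2}\cup\{\bb\})$. Set $r_V=-q_{\bb}r_{\bb}/q_V$. Then $\sum q_Ur_U=0$, and every other relation is a multiple of~$q$ by Lemma~\ref{L:Rel}.
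\end{proof}

\subsection{Construction of the cube}
Let~$\Lambda$ be $\RR\times\RR$, ordered lexicographically. For $f\in A_p$ define~$f'(z)$ by
\[
f((1+t)x,b,c)=f(z)+tf'(z)\quad\text{for all small }t>0\,.
\]
Then $f\mapsto(f(z),f'(z))$ is an $\ell$-homomorphism into~$\Lambda$. We have $f'=f$ for $f\in A_1$, and $f'=0$ for $f\in A_{23}$. Let $W=\RR^{(\RR^+)^4}\times\Lambda^Z$, and define $\ell$-embeddings $\theta_p\colon A_p\to W$ by
\begin{align*}
\theta_p(f)&=\bigl(f,\,((f(z),0)\mid z\in Z)\bigr)&&\text{for }p\in\{12,23\}\,,\\
\theta_{13}(f)&=\bigl(f,\,((f(z),f'(z))\mid z\in Z)\bigr)\,.
\end{align*}
These maps agree on~$A_2$ and on~$A_3$, where defined. For $f\in A_1^+$ we have $\theta_{12}(f)\leq\theta_{13}(f)\leq2\theta_{12}(f)$.

For $n\geq1$ and $z\in Z$ we define reals $y_U=y^n_U(z)$, for $U\in\cE$. Let~$r$ witness that~$12$ is $n$-flexible at~$z$ if it is, and that~$23$ is $n$-flexible otherwise. Set
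\[
\begin{array}{l|ccc}
&U\in\cO_{12}&U\in\cO_{23}&U\in\cO_{13}\\\hline
y_U\text{ in the first case}&f^n_U(z)-r_U&0&(f^n_U)'(z)\\
y_U\text{ in the second case}&f^n_U(z)&r_U&(f^n_U)'(z)
\end{array}
\]
In each row the entries agree on the overlaps~$\cO_1$, $\cO_2$, and~$\cO_3$. In both cases,
\begin{equation}\label{Eq:Comp}
\begin{gathered}
(y_U\mid U\in\cO_{12})\,,\quad(y_U\mid U\in\cO_{23})\,,\quad
(y_U-(f^n_U)'(z)\mid U\in\cO_{13})\\
\text{are all }n\text{-compatible at }z\,.
\end{gathered}
\end{equation}
Set $w^n_U=\bigl(f^n_U,\,((f^n_U(z),y^n_U(z))\mid z\in Z)\bigr)\in W$. Let~$A$ be the $\ell$-subgroup of~$W$ generated by all~$w^n_U$ and the ranges of the three maps~$\theta_p$. It is countable. We set $D_{123}=\Idc A$.

For $z\in(\RR^+)^4$, let $\chi_z\seq{w}=1$ iff the first component of~$w$ is nonzero at~$z$. For $z\in Z$, let $\chi^*_z\seq{w}=1$ iff the second component of~$w$ is nonzero at~$z$. These are homomorphisms $D_{123}\to\two$.

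If $p\in\{12,13,23\}$ and $f\in A_p^+$, then $\seq{\theta_p(f)}$ depends only on $U=\coz f$, and not on~$f$ or~$p$. It determines~$U$, as the set of all~$z$ at which~$\chi_z$ takes the value~$1$ on it. We identify~$U$ with $\seq{\theta_p(f)}$, and we set $D_p=\cO_p$ for proper~$p$. This defines the cube~$\vec D$. For $z=(x,b,c)\in Z$,
\begin{equation}\label{Eq:Star}
\begin{aligned}
\chi^*_z(U)=1&\iff z\in U&&(U\in D_{12}\cup D_{23})\,,\\
\chi^*_z(U)=1&\iff((1+t)x,b,c)\in U\text{ for all small }t>0&&(U\in D_{13})\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:Pos}\hfill
\begin{enumerate}[\upshape(1)]
\item Each~$D_p$ has countably based differences in~$D_{123}$.
\item For every $n\geq1$ there are elements $w_a\in A^+$, for $a\in D_{123}$, such that $\seq{w_a}=a$ and
\[
\seq{(m_1w_{a_1}+\dots+m_nw_{a_n})^+}\in D_p
\]
whenever $p\subseteq123$, $a_1,\dots,a_n\in D_p$, and $m_1,\dots,m_n\in\ZZ$.
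\end{enumerate}
\end{lemma}

\begin{proof}
Item~(1) follows from~\eqref{Eq:CBD}. For~(2), let $p\in\{12,13,23\}$ and $U_1,\dots,U_n\in\cO_p$. Set $f=\sum m_sf^n_{U_s}$ and $w=\sum m_sw^n_{U_s}$. The elements~$w$ and~$\theta_p(f)$ have the same first component. At each $z\in Z$, their second components are elements of~$\Lambda$ with the same leading coordinate~$f(z)$, and by~\eqref{Eq:Comp} they are equal if $f(z)=0$. Hence each of~$w^+$ and~$\theta_p(f^+)$ is at most twice the other, and so $\seq{w^+}=\coz(f^+)$. If all~$U_s$ lie in~$\cO_q$ for some $q\subseteq p$, then $f\in A_q$, so $\seq{w^+}\in D_q$. Taking $w=\pm w^n_U$ shows that $w^n_U\geq0$ and $\seq{w^n_U}=U$. Now set $w_U=w^n_U$ for $U\in\cE$, and choose the remaining positive generators arbitrarily.
\end{proof}

\subsection{The obstruction}
The next lemma is the core of the paper. The \lgrp~$H$ is arbitrary.

\begin{lemma}\label{L:NonD}
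Let $\pi\colon\Csc H\to D_{123}$ be a homomorphism. There are no submonoid~$S$ of~$H^+$ and elements $g_2,g_3\in H^+$ such that
\begin{enumerate}[\upshape(1)]
\item $\{\pi\seq{h}\mid h\in S\}=D_1$, $\pi\seq{g_2}=\bb$, and $\pi\seq{g_3}=\bc$;
\item $\bck{h>g_r}$ and $\bck{g_r>h}$ belong to~$D_{1r}$ for all $h\in S$ and $r\in\{2,3\}$;
\item $\bck{g_2>g_3}$ and $\bck{g_3>g_2}$ belong to~$D_{23}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that they exist.

\begin{claim}\label{Cl:Scale}
There are a real $\mu>0$ and positively homogeneous functions $s_h\colon(\RR^+)^2\to\RR^+$, for $h\in S$, such that for each $z=(x,b,c)$, the elements $h,g_2,g_3$ compare under~$>_z$ as the reals $s_h(x),b,c/\mu$ do.
\end{claim}

\begin{proof}[Proof of Claim]
If $(x,0,0)\in\pi\seq{h}$, apply Lemma~\ref{L:Ceva} to $(h,g_2,g_3)$ and the homomorphisms $\chi_{(z_1x,z_2,z_3)}$. Set $s_h(x)=\gamma_1/\gamma_2$ and $\mu=\gamma_2/\gamma_3$. This case occurs by~(1), and~$\mu$ is determined by $\bck{g_2>g_3}$ alone. If $(x,0,0)\notin\pi\seq{h}$, then $h\sim_z0$ and we set $s_h(x)=0$. Homogeneity holds because $\bck{h>g_2}$ is a cone.
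\end{proof}

For $\xi>0$, write $s_h(\xi)$ and $f^n_U(\xi)$, where $U\in\cO_1$, for the values at $x=(1,\xi)$. The sets $\{b<s_h(x)\}$ and $\{b>s_h(x)\}$ belong to~$\cO_{12}$, so they are open and defined by finitely many linear inequalities over~$K$. Hence $\xi\mapsto s_h(\xi)$ is continuous and piecewise affine, with finitely many pieces, and its coefficients and breakpoints lie in~$K$. The same holds for $\xi\mapsto f^n_U(\xi)$. Two affine functions over~$K$ that agree at a transcendental number are equal.

\begin{claim}\label{Cl:Shift}
For every $h\in S$ and every rational $\xi_0>0$ there is $h'\in S$ such that $s_{h'}(\xi_0)=s_h(\xi_0)$ and $s_{h'}(\xi)>s_h(\xi)$ for all $\xi>\xi_0$.
\end{claim}

\begin{proof}[Proof of Claim]
Pick $g\in S$ with $\pi\seq{g}=\{z\mid x_2>\xi_0x_1\}$ and set $h'=g+h$. At $z=((1,\xi),s_h(\xi),0)$ we have $h\sim_zg_2$. By~\eqref{Eq:Shift}, $h'\sim_zh$ if $\xi=\xi_0$, and $h'>_zh$ if $\xi>\xi_0$. Apply Claim~\ref{Cl:Scale} to~$h'$.
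\end{proof}

\begin{claim}\label{Cl:Long}
For every $n\geq1$ there are $h\in S$ and a transcendental $\xi>0$ such that $M^n_{\bb}s_h(\xi)$ is not a rational linear combination of fewer than~$n$ of the numbers~$f^n_U(\xi)$ with $U\in\cO_1$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $M=M^n_{\bb}$ and $f_U=f^n_U$. Suppose that every pair $(h,\xi)$, with~$\xi$ transcendental, has a \emph{representation}
\begin{equation}\label{Eq:Rep}
Ms_h(\xi)=\sum_{U\in F}q_Uf_U(\xi)\,,
\end{equation}
where $F\subseteq\cO_1$, $|F|<n$, the~$q_U$ are rational, and all terms are nonzero. Among all pairs and all their representations, choose one with~$|F|$ as large as possible. The equation~\eqref{Eq:Rep} remains valid on an open interval $J\subseteq(0,\infty)$ on which~$f_U$ is positive for each $U\in F$. Pick a rational $\xi_0\in J$ and let~$h'$ be given by Claim~\ref{Cl:Shift}.

On some interval $[\xi_0,\xi_1]\subseteq J$ with $\xi_1>\xi_0$ we have $Ms_{h'}(\xi)=L(1,\xi)$, for a linear form~$L$ over some~$K_m$. Let $\xi'\in(\xi_0,\xi_1)$ be transcendental, and let
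\begin{equation}\label{Eq:Rep'}
Ms_{h'}(\xi')=\sum_{U\in F'}q'_Uf_U(\xi')
\end{equation}
be a representation. Then $L=L_{q'}$, the latter being formed at $x=(1,\xi')$. By~\eqref{Eq:Rank}, $(n,U)$ has rank less than~$m$ for all $U\in F'$. Thus~$F'$ lies in a finite set that does not depend on~$\xi'$. By decreasing~$\xi_1$ before choosing~$\xi'$, we may assume that~$f_U$ is affine on $[\xi_0,\xi_1]$ for every~$U$ in that finite set. Then~\eqref{Eq:Rep'} holds throughout $[\xi_0,\xi_1]$, and so
\[
\sum_{U\in F'}q'_Uf_U(\xi_0)=Ms_{h'}(\xi_0)=Ms_h(\xi_0)=\sum_{U\in F}q_Uf_U(\xi_0)\,.
\]
By Lemma~\ref{L:Rel}, the nonzero numbers~$f_U(\xi_0)$ are linearly independent over~$\QQ$. Hence $F\subseteq F'$ and $q'_U=q_U$ for $U\in F$. By maximality, $F'=F$. This gives $s_{h'}(\xi')=s_h(\xi')$, contrary to Claim~\ref{Cl:Shift}.
\end{proof}

There is at most one~$n$ with $M^n_{\bb}/M^n_{\bc}\in\QQ\mu$. Indeed, two such integers would give a relation $M^n_{\bb}M^{n'}_{\bc}\in\QQ M^n_{\bc}M^{n'}_{\bb}$, putting the factor of largest rank~$m$ into~$K_m$. Let~$n_0$ be this integer if it exists, and $n_0=1$ otherwise. Let $(h,\xi)$ be given by Claim~\ref{Cl:Long} for~$n_0$, so that $s_h(\xi)>0$. Set
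\[
z=(x,b,c)=\bigl((1,\xi),\,s_h(\xi),\,\mu s_h(\xi)\bigr)\,.
\]
This point is $12$-generic because~$\xi$ is transcendental, and it is $23$-generic because $b\neq0$. By Lemma~\ref{L:Flex}, $12$ is $n_0$-flexible at~$z$, and~$23$ is $n$-flexible at~$z$ for every $n\neq n_0$. Therefore $z\in Z$.

By Claim~\ref{Cl:Scale}, $z$ lies neither in $\bck{h>g_2}$ nor in $\bck{g_2>g_3}$, whereas $((1+t)x,b,c)$ lies in $\bck{h>g_3}$ for all $t>0$. By~\eqref{Eq:Star},
\[
\chi^*_z\bck{h>g_2}=\chi^*_z\bck{g_2>g_3}=0\quad\text{and}\quad\chi^*_z\bck{h>g_3}=1\,.
\]
This contradicts~\eqref{Eq:Tri}.
\end{proof}

\section{The cube~$\vec C$}\label{S:C}

For $p\subseteq123$, let~$P_p$ be the \lgrp\ of all $\QQ$-piecewise linear functions on~$(\RR^+)^3$ of the coordinates~$z_r$ with $r\in p$. Let~$G'$ be the \lgrp\ of all functions obtained from members of~$P_{123}$ by changing the values at finitely many rational points to other rational values.

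Fix positive rationals~$r_t$, for integers $t\geq1$, that converge to~$\sqrt2$, and set
\[
v_t=(1,\;r_t,\;1+r_t+1/t)\,.
\]
For a rational form $\ell=l_1z_1+l_2z_2+l_3z_3$ we have $\ell(v_t)=(l_1+l_3)+(l_2+l_3)r_t+l_3/t$. This has a nonzero limit, unless $l_1=l_2=-l_3$, in which case it equals~$l_3/t$. In particular its sign is eventually constant. Hence the rational sequences that eventually agree with~$\ell(v_t)$, for some~$\ell$, form an \lgrp~$G''$. Their supports make up the lattice~$\cF$ of all finite or cofinite sets of positive integers, and the indicator~$1_Y$ of each $Y\in\cF$ belongs to~$G''$.

We define a cube~$\vec G$ of Abelian \lgrp{s} by $G_{123}=G'\times G''$ and
\[
G_p=\{(f,(f(v_t)\mid t\geq1))\mid f\in P_p\}\quad\text{for proper }p\,.
\]
Let $L_{123}=\Idc G_{123}=\Idc G'\times\Idc G''$, and let~$L_p$ consist of the $\ell$-ideals generated by elements of~$G_p$. This is a cube~$\vec L$ of lattices.

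\begin{lemma}\label{L:Eps}
The rule $\varepsilon(\seq{f},\seq{s})=(\seq{f},\seq{1_{\coz s}})$ defines an idempotent endomorphism of~$L_{123}$ that fixes~$L_p$ pointwise for every proper~$p$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. If $f\in P_p$ with~$p$ proper, then~$f(v_t)$ eventually agrees with~$\ell(v_t)$ for a form~$\ell$ with some $l_r=0$. So this sequence is eventually zero or has a nonzero limit. In both cases it generates the same $\ell$-ideal as the indicator of its support.
\end{proof}

Let~$C_{123}$ be the range of~$\varepsilon$, identified with $\Idc G'\times\cF$, and let $C_p=L_p$ for proper~$p$. This defines the cube~$\vec C$. We denote by~$a_r$ the nonzero element of~$C_r$, for $r\in\{1,2,3\}$.

Define homomorphisms $C_{123}\to\two$ as follows: $\chi_z(\seq{f},Y)=1$ iff $f(z)\neq0$, and $\psi_t(\seq{f},Y)=1$ iff $t\in Y$. Each~$\psi_t$, and each~$\chi_z$ with~$z$ rational, is the projection onto a direct factor. For proper~$p$, the maps~$\psi_t$ and~$\chi_{v_t}$ agree on~$C_p$.

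\begin{lemma}\label{L:NonC}
Let~$H$ be an \lgrp\ and let $\pi\colon\Csc H\to C_{123}$ be the projection onto a direct factor. There are no $g_1,g_2,g_3\in H^+$ such that
\begin{enumerate}[\upshape(1)]
\item $\pi\seq{g_r}=a_r$ for $r\in\{1,2,3\}$;
\item $\bck{mg_1>ng_r}$ and $\bck{ng_r>mg_1}$ belong to~$C_{1r}$ for all $m,n\geq1$ and $r\in\{2,3\}$;
\item $\bck{ng_2>g_3}$ and $\bck{g_3>ng_2}$ belong to~$C_{23}$ for $n\in\{1,2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that they exist. Lemma~\ref{L:Holder} associates $\ell$-homomorphisms $\rho_z,\sigma_t\colon H\to\RR$ to~$\chi_z\pi$, for rational~$z$, and to~$\psi_t\pi$. Thus $\rho_z(g)>\rho_z(h)$ iff $\chi_z\bck{g>h}=1$, and likewise for~$\sigma_t$ and~$\psi_t$. A positive real is determined by its rational cut. So, by~(1) and~(2), there are functions~$F_2$ and~$F_3$, from the positive rationals to the positive reals, such that
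\begin{equation}\label{Eq:Ratio}
\frac{\rho_z(g_r)}{\rho_z(g_1)}=F_r(z_r/z_1)\,,\quad
\frac{\sigma_t(g_2)}{\sigma_t(g_1)}=F_2(r_t)\,,\quad
\frac{\sigma_t(g_3)}{\sigma_t(g_1)}=F_3(1+r_t+1/t)
\end{equation}
for $r\in\{2,3\}$, all~$t$, and all rational~$z$ with positive coordinates. We first show that~$F_2$ and~$F_3$ are linear.

Apply Lemma~\ref{L:Ceva} to $(g_1,ng_2,g_3)$ for $n=1,2,3$. We obtain $\mu_n>0$ such that~$ng_2$ and~$g_3$ compare at~$z$ as~$\mu_nz_2$ and~$z_3$ do. We also obtain $\lambda>0$ such that~$g_1$ and~$g_2$ compare at~$z$ as~$\lambda z_1$ and~$z_2$ do. These numbers are slopes of boundaries of rational polyhedral cones, so they are rational. Write $\mu=\mu_1$ and $\nu_n=\mu_n/\mu$. Evaluating at $(1,\lambda,1)$ and at $(1,x,\mu_nx)$, we get
\[
F_2(\lambda)=1\,,\qquad F_3(\mu_nx)=nF_2(x)\,,\qquad\text{hence}\qquad F_2(\nu_nx)=nF_2(x)\,.
\]
For $x<x'$, evaluation at $(1,x',\mu x)$ gives $F_2(x')>F_3(\mu x)=F_2(x)$, so~$F_2$ is strictly increasing. Now $F_2(\lambda\nu_2^i\nu_3^j)=2^i3^j$ for all integers~$i$ and~$j$. Thus $i\log\nu_2+j\log\nu_3$ always has the same sign as $i\log2+j\log3$, and so $\nu_2^\tau=2$ and $\nu_3^\tau=3$ for some $\tau>0$. The numbers~$\lambda\nu_2^i\nu_3^j$ are dense in $(0,\infty)$, so monotonicity yields
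\[
F_2(x)=(x/\lambda)^\tau\quad\text{and}\quad F_3(y)=(y/(\lambda\mu))^\tau\,.
\]

Let $\bck{g_3>g_1+g_2}=(\seq{f},Y)$. For positive rationals~$x$ and~$y$, $f(1,x,y)\neq0$ iff $F_3(y)>1+F_2(x)$. Since~$f$ agrees with a piecewise linear function outside a finite set, the condition $f(1,x,y)\neq0$ is locally constant outside a finite union of lines. These lines must cover the curve
\[
(y/(\lambda\mu))^\tau=1+(x/\lambda)^\tau\,,\qquad x,y>0\,.
\]
For $\tau\neq1$ this is the graph of a strictly convex or strictly concave function. Hence $\tau=1$.

Pick an integer $N>0$ such that~$N\lambda$ and~$N\lambda\mu$ are integers, and set
\[
h=|N\lambda\mu g_3-N\lambda g_2-Ng_1|\,.
\]
By~\eqref{Eq:Ratio}, $\sigma_t(h)=(N/t)\sigma_t(g_1)>0$ for all~$t$. So both $\pi\seq{h}$ and $\pi\seq{g_1}$ have the top element of~$\cF$ as their second coordinate. Since~$\cF$ is a direct factor of~$\Csc H$, there is $k\in H^+$ whose coordinate in~$\cF$ is empty and such that $\seq{g_1}\subseteq\seq{h}\vee\seq{k}$. Then $g_1\leq m(h+k)$ for some~$m$, and $\sigma_t(k)=0$ for all~$t$. Applying~$\sigma_t$, we get $1\leq mN/t$ for all~$t$, a contradiction.
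\end{proof}

\section{Cevian operations in $n$ variables}\label{S:nCev}

For a set~$X$, let~$\ZZ^{(X)}$ be the free Abelian group with basis $(e_a\mid a\in X)$, and let $\rF(X)\supseteq\ZZ^{(X)}$ be the free Abelian \lgrp\ on the same generators.

\begin{definition}\label{D:nCev}
Let $1\leq n\leq\omega$. A lattice~$D$ is \emph{$n$-Cevian} if one can assign an element $[\varphi]\in D$ to each $\varphi\in\ZZ^{(D)}$ whose support has at most~$n$ elements, in such a way that
\begin{enumerate}[\upshape(1)]
\item $[e_a]=a$ and $[-e_a]=0$ for all $a\in D$;
\item $[\varphi]\wedge[-\varphi]=0$;
\item $[\varphi+\psi]\leq[\varphi]\vee[\psi]$ whenever the supports of~$\varphi$ and~$\psi$ together have at most~$n$ elements.
\end{enumerate}
\end{definition}

If $n\geq3$, then $a\sd b=[e_a-e_b]$ satisfies~\eqref{Eq:Cev}. So $3$-Cevian lattices are Cevian, and in particular completely normal. The following lemma is a form of the known presentation of $\Idc\rF(X)$ by generators and relations (cf. \cite[Section~5]{MV3}).

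\begin{lemma}\label{L:Free}
In the context of Definition~\ref{D:nCev}, let $X\subseteq D$, with $|X|\leq n$ if~$n$ is finite. There is a unique homomorphism $\pi_X\colon\Idc\rF(X)\to D$ such that $\pi_X\seq{\varphi^+}=[\varphi]$ for all $\varphi\in\ZZ^{(X)}$.
\end{lemma}

\begin{proof}
Every $f\in\rF(X)^+$ has the form $\bigvee_i\bigwedge_j\varphi_{ij}^+$, so we must set $\pi_X\seq{f}=\bigvee_i\bigwedge_j[\varphi_{ij}]$. Let $\chi\colon D\to\two$ be a homomorphism. By~(2) and~(3), the set $\{\varphi\mid\chi[\varphi]=0\}$ is the negative cone of a total group preorder on~$\ZZ^{(X)}$. The map onto the associated totally ordered group extends to an $\ell$-homomorphism~$\rho$ on~$\rF(X)$, and $\chi(\bigvee_i\bigwedge_j[\varphi_{ij}])=1$ iff $\rho(f)>0$. Since the maps~$\chi$ separate the elements of~$D$, it follows that~$\pi_X$ is well defined and is a homomorphism.
\end{proof}

\begin{proposition}\label{P:Omega}
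A lattice is $\omega$-Cevian iff it is a homomorphic image of an $\ell$-representable lattice.
\end{proposition}

\begin{proof}
If~$D$ is $\omega$-Cevian, then~$\pi_D$ is surjective. Conversely, let $\pi\colon\Idc G\to D$ be surjective. Pick $g_a\in G^+$ with $\pi\seq{g_a}=a$, and set $[\sum m_ae_a]=\pi\seq{(\sum m_ag_a)^+}$.
\end{proof}

\begin{definition}\label{D:Sys}
A \emph{Cevian system} is a set~$\Sigma$ of inequalities between terms built, by means of~$\vee$ and~$\wedge$, from~$0$, variables, and expressions $\mathsf{f}(\mathsf{x}_{i_1},\dots,\mathsf{x}_{i_k})$, where~$\mathsf{f}$ is an operation symbol and the~$\mathsf{x}_{i_s}$ are variables. It is a system \emph{in~$n$ variables} if only $\mathsf{x}_1,\dots,\mathsf{x}_n$ occur. A lattice \emph{satisfies}~$\Sigma$ if the symbols can be interpreted on it so that all the inequalities hold identically. We call~$\Sigma$ \emph{valid} if every $\ell$-representable lattice satisfies it.
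\end{definition}

Satisfaction passes to homomorphic images: interpret the symbols through a set-theoretical section. Being $\omega$-Cevian amounts to satisfying one countable Cevian system, with a symbol for each finite tuple of integers. That system has infinitely many variables.

\begin{proposition}\label{P:Sys}
For finite~$n$, every $n$-Cevian lattice~$D$ satisfies every valid Cevian system~$\Sigma$ in~$n$ variables.
\end{proposition}

\begin{proof}
Let $\lambda=|D|+|\Sigma|+\aleph_0$. By the Erd\H{o}s--Rado Theorem~\cite{EHMR}, there is a cardinal~$\kappa$ such that every finite coloring of the $(n+1)$-element subsets of~$\kappa$ has a homogeneous set of order type~$\lambda^{++}$. Interpret the symbols of~$\Sigma$ in $\Idc\rF(\kappa)$ so that~$\Sigma$ holds, and write $\bar a=\seq{e_a^+}$ for $a\in\kappa$. For each $X\subseteq\kappa$ with $|X|\leq n$, choose $\Phi(X)\subseteq\kappa$ of cardinality at most~$\lambda$ such that every $\mathsf{f}(\bar a_1,\dots,\bar a_k)$, with all $a_s\in X$, has a generator in~$\rF(\Phi(X))$.

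Color each set $\{a_0<\dots<a_n\}$ by the collection of all pairs $(s,T)$ with $s\notin T$ and $a_s\in\Phi(\{a_t\mid t\in T\})$. On a homogeneous set of type~$\lambda^{++}$ this collection is empty, for otherwise we could vary~$a_s$ and find~$\lambda^+$ elements in a single~$\Phi(X)$. We may thus identify~$D$ with a subset of~$\kappa$ such that $\Phi(X)\cap D\subseteq X$ whenever $X\subseteq D$ and $|X|\leq n$.

Let $\eta\colon\Idc\rF(\kappa)\to\Idc\rF(D)$ be induced by sending the generators outside~$D$ to zero. If $X=\{a_1,\dots,a_k\}\subseteq D$ has at most~$n$ elements, then $\eta(\mathsf{f}(\bar a_1,\dots,\bar a_k))$ lies in the sublattice $\Idc\rF(X)$. Define $\mathsf{f}^D(a_1,\dots,a_k)$ as its image under~$\pi_X$. Define~$\mathsf{f}^D$ arbitrarily on other tuples. By uniqueness, $\pi_{X'}$ extends~$\pi_X$ if $X\subseteq X'$; moreover $\pi_X\eta(\bar a)=a$ for $a\in X$. So each instance in~$D$ of an inequality of~$\Sigma$ is obtained from an instance in $\Idc\rF(\kappa)$ by applying~$\eta$ and then a single homomorphism~$\pi_{X'}$.
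\end{proof}

\section{Condensates of cubes}\label{S:Cond}

We need only a very special condensate, and we describe it directly. Let~$I_1$, $I_2$, $I_3$ be pairwise disjoint sets of cardinalities~$\aleph_0$, $\aleph_1$, $\aleph_2$, respectively, and let
\[
\Omega=(I_1\cup\{\infty\})\times(I_2\cup\{\infty\})\times(I_3\cup\{\infty\})\,,
\]
where~$\infty$ is a new symbol. For $\alpha\in\Omega$, set $\partial\alpha=\{r\mid\alpha_r\neq\infty\}$. For a finite set $J\subseteq I_1\cup I_2\cup I_3$, let~$\alpha|J$ be obtained from~$\alpha$ by replacing each coordinate outside~$J$ with~$\infty$. We say that~$J$ \emph{supports} a map~$u$ on~$\Omega$ if $u(\alpha)=u(\alpha|J)$ for all~$\alpha$. In that case~$u$ has finite range, and every larger finite set also supports~$u$.

For a cube~$\vec E$ of lattices or of \lgrp{s}, let $\Cond\vec E$ be the set of all finitely supported maps $u\colon\Omega\to E_{123}$ such that $u(\alpha)\in E_{\partial\alpha}$ for all~$\alpha$, with the pointwise operations. For $i\in I_r$ and $a\in E_r$, the map~$a^{(i)}$ that takes the value~$a$ where $\alpha_r=i$, and~$0$ elsewhere, belongs to $\Cond\vec E$.

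\begin{lemma}\label{L:Cond}
Let~$\vec E$ be a cube of lattices with $E_3\neq\{0\}$.
\begin{enumerate}[\upshape(1)]
\item $\Cond\vec E$ has cardinality~$\aleph_2$.
\item For $\alpha\in I_1\times I_2\times I_3$, evaluation at~$\alpha$ is the projection of $\Cond\vec E$ onto a direct factor~$E_{123}$.
\item If each~$E_p$ has countably based differences in~$E_{123}$, then $\Cond\vec E$ has countably based differences.
\end{enumerate}
\end{lemma}

\begin{proof}
Each~$J$ supports only countably many elements, and the~$a^{(k)}$, for $k\in I_3$ and a fixed nonzero $a\in E_3$, are distinct. This proves~(1). For~(2), the value at~$\alpha$ can be changed at will, since we may add $\alpha_1,\alpha_2,\alpha_3$ to the support.

For~(3), let~$J$ support~$u$ and~$v$. For each of the finitely many $\beta\in\Omega$ with $\beta|J=\beta$, pick a decreasing sequence $(d_m(\beta)\mid m<\omega)$ in~$E_{\partial\beta}$ that is coinitial in $u(\beta)\ominus_{E_{123}}v(\beta)$. Set $d_m(\alpha)=d_m(\alpha|J)$. Then $d_m\in\Cond\vec E$ and $u\leq v\vee d_m$. If $u\leq v\vee w$, then $d_m\leq w$ for large~$m$, because the pair $(w(\alpha),\alpha|J)$ takes only finitely many values.
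\end{proof}

The next lemma replaces the Armature Lemma of~\cite{Larder}. It allows countable sets for two of the three pairs, and this is what keeps our examples at~$\aleph_2$.

\begin{lemma}\label{L:Triple}
For $i\in I_1$, $j\in I_2$, and $k\in I_3$, let~$\Phi_{ij}$ and~$\Phi_{ik}$ be countable subsets, and let~$\Phi_{jk}$ be a finite subset, of $\Cond\vec E$. Then there is $\alpha=(i,j,k)\in I_1\times I_2\times I_3$ such that evaluation at~$\alpha$ sends~$\Phi_{ij}$ into~$E_{12}$, $\Phi_{ik}$ into~$E_{13}$, and~$\Phi_{jk}$ into~$E_{23}$.
\end{lemma}

\begin{proof}
Fix a finite support for each element. Choose~$k$ outside the supports of the members of all sets~$\Phi_{ij}$; this excludes at most~$\aleph_1$ points. Then choose~$j$ outside the supports of the members of~$\Phi_{ik}$, for all $i\in I_1$; this excludes countably many points. Finally choose~$i$ outside the supports of the members of~$\Phi_{jk}$. If~$J$ supports~$u$ and $\alpha_r\notin J$, then $u(\alpha)=u(\alpha|J)\in E_{123\setminus r}$.
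\end{proof}

\section{The two lattices of cardinality~$\aleph_2$}\label{S:Main}

Let~$D^\top$ denote the lattice obtained from~$D$ by adding a new top element~$\top$.

\begin{lemma}\label{L:Top}\hfill
\begin{enumerate}[\upshape(1)]
\item If~$D$ has countably based differences \textup{(}resp., is $n$-Cevian\textup{)}, then the same holds for~$D^\top$.
\item If~$D$ is a retract of~$\Idc G$ with~$G$ Abelian, then~$D^\top$ is a retract of $\Idc(\ZZ\times_{\mathrm{lex}}G)$.
\item If~$D^\top$ is a homomorphic image \textup{(}resp., an isomorphic copy\textup{)} of some~$\Csc H$, then the same holds for~$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first part is clear. For the second, set $[\varphi]=\top$ if the coefficient of~$e_\top$ in~$\varphi$ is positive, set $[\varphi]=0$ if it is negative, and keep the old value if it is zero.

(2) We have $\Idc(\ZZ\times_{\mathrm{lex}}G)\cong(\Idc G)^\top$.

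(3) Replace~$H$ by the convex $\ell$-subgroup of all~$h$ such that~$\seq{h}$ is not sent to~$\top$.
\end{proof}

\begin{theorem}\label{T:Main}
There is a bounded distributive lattice of cardinality~$\aleph_2$, with countably based differences, which is $n$-Cevian for every finite~$n$ and is not a homomorphic image of~$\Csc H$ for any \lgrp~$H$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Top}, it suffices to check all the properties except boundedness for $B=\Cond\vec D$. By Lemmas~\ref{L:Pos}(1) and~\ref{L:Cond}, $B$ has cardinality~$\aleph_2$ and countably based differences.

Given~$n$, take the generators~$w_a$ of Lemma~\ref{L:Pos}(2). For $\varphi=\sum m_ue_u\in\ZZ^{(B)}$ with at most~$n$ nonzero coefficients, set
\[
[\varphi](\alpha)=\Bigl\langle\Bigl(\sum m_uw_{u(\alpha)}\Bigr)^+\Bigr\rangle\,.
\]
This map is finitely supported, and its value at~$\alpha$ lies in~$D_{\partial\alpha}$. So $[\varphi]\in B$. The conditions of Definition~\ref{D:nCev} hold at each~$\alpha$, hence~$B$ is $n$-Cevian.

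Suppose that $\pi\colon\Csc H\to B$ is a surjective homomorphism. For $i\in I_1$ and $U\in D_1$, pick an element of~$H^+$ whose convex $\ell$-subgroup is sent to~$U^{(i)}$. Let~$S_i$ be the countable monoid generated by these elements, for fixed~$i$. For $j\in I_2$ and $k\in I_3$, pick $g_j,g_k\in H^+$ with $\pi\seq{g_j}=\bb^{(j)}$ and $\pi\seq{g_k}=\bc^{(k)}$. Set
\begin{align*}
\Phi_{il}&=\{\bck{h>g_l},\bck{g_l>h}\mid h\in S_i\}\quad\text{for }l\in I_2\cup I_3\,,\\
\Phi_{jk}&=\{\bck{g_j>g_k},\bck{g_k>g_j}\}\,.
\end{align*}
Let $\alpha=(i,j,k)$ be given by Lemma~\ref{L:Triple}. The composite of~$\pi$ with evaluation at~$\alpha$, together with~$S_i$, $g_j$, and~$g_k$, satisfies conditions (1)--(3) of Lemma~\ref{L:NonD}. This is a contradiction.
\end{proof}

For a representable \lgrp~$H$, the lattice of principal $\ell$-ideals of~$H$ is a homomorphic image of~$\Csc H$ \cite[Proposition~5.10]{Ceva}. So it does not map onto the lattice of Theorem~\ref{T:Main} either.

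\begin{theorem}\label{T:Retr}
There is a bounded distributive lattice of cardinality~$\aleph_2$ which is a retract of~$\Idc G$ for an Abelian \lgrp~$G$ with order-unit, and which is not isomorphic to~$\Csc H$ for any \lgrp~$H$.
\end{theorem}

\begin{proof}
Let $B=\Cond\vec C$. It has cardinality~$\aleph_2$. By Lemma~\ref{L:Top}, it suffices to prove that~$B$ is a retract of an $\ell$-representable lattice and is not isomorphic to any~$\Csc H$.

By Lemma~\ref{L:Eps}, $u\mapsto\varepsilon\circ u$ is a retraction of $\Cond\vec L$ onto its sublattice~$B$. Moreover, $\seq{u}\mapsto(\seq{u(\alpha)}\mid\alpha\in\Omega)$ is an isomorphism from $\Idc(\Cond\vec G)$ onto $\Cond\vec L$. It is an embedding because finitely supported maps have finite range. It is onto because, for an element supported by~$J$, we can choose a generator in~$G_{\partial\beta}$ at each~$\beta$ with $\beta|J=\beta$.

Suppose that $\pi\colon\Csc H\to B$ is an isomorphism. For $r\in\{1,2,3\}$ and $l\in I_r$, pick $g_l\in H^+$ with $\pi\seq{g_l}=a_r^{(l)}$. For $i\in I_1$, $j\in I_2$, and $k\in I_3$, set
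\begin{align*}
\Phi_{il}&=\{\bck{mg_i>ng_l},\bck{ng_l>mg_i}\mid m,n\geq1\}\quad\text{for }l\in I_2\cup I_3\,,\\
\Phi_{jk}&=\{\bck{ng_j>g_k},\bck{g_k>ng_j}\mid n\in\{1,2,3\}\}\,.
\end{align*}
Let $\alpha=(i,j,k)$ be given by Lemma~\ref{L:Triple}. By Lemma~\ref{L:Cond}(2), the composite of~$\pi$ with evaluation at~$\alpha$ is the projection onto a direct factor. Then $(g_i,g_j,g_k)$ contradicts Lemma~\ref{L:NonC}.
\end{proof}

\begin{corollary}\label{C:Final}
Let~$\mathcal{K}$ be a class of lattices that contains all $\ell$-representable lattices. Consider only lattices of cardinality at most~$\aleph_2$ with countably based differences.
\begin{enumerate}[\upshape(1)]
\item If every member of~$\mathcal{K}$ is a homomorphic image of some~$\Csc H$, then no class of valid Cevian systems, each in finitely many variables, implies membership in~$\mathcal{K}$.
\item If every member of~$\mathcal{K}$ is isomorphic to some~$\Csc H$, then no class of valid Cevian systems implies membership in~$\mathcal{K}$.
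\end{enumerate}
\end{corollary}

\begin{proof}
For~(1), use Theorem~\ref{T:Main} and Proposition~\ref{P:Sys}. For~(2), use Theorem~\ref{T:Retr}: a retract of an $\ell$-representable lattice has countably based differences and satisfies every valid Cevian system.
\end{proof}

\begin{remark}
By Proposition~\ref{P:Omega}, Theorem~\ref{T:Main} does not extend to $n=\omega$. The lattices of both theorems are completely normal and have countably based differences. Every such lattice of cardinality at most~$\aleph_1$ is $\ell$-representable~\cite{MV3}, so~$\aleph_2$ is the least possible cardinality in both.
\end{remark}

Theorem~\ref{T:Main} and Proposition~\ref{P:Omega} separate the level~$\omega$ from all finite levels. We have not compared consecutive finite levels.

\begin{problem}
Is there, for every $n\geq3$, an $n$-Cevian lattice that is not $(n+1)$-Cevian?
\end{problem}

\end{document}
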